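\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theoremA}{Theorem}
\newtheorem*{corollaryA}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\msc}[1]{\mathscr{#1}}
\newcommand{\mfk}[1]{\mathfrak{#1}}
\newcommand{\opn}[1]{\operatorname{#1}}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}{\msc{A}}
\newcommand{\M}{\msc{M}}
\newcommand{\Bord}{\mathrm{Bord}}
\newcommand{\aBord}{\widetilde{\mathrm{Bord}}{}^{nc}}
\newcommand{\SkBord}{\mathrm{SkBord}^{nc}}
\newcommand{\Ball}{\mathrm{Ball}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\PrR}{\msc{P}\!r_R}
\newcommand{\Maps}{\opn{Maps}}
\newcommand{\uMaps}{\underline{\opn{Maps}}}

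\title{$3$-dimensional TQFTs from modular $\infty$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Negron constructed a non-compact $3$-dimensional TQFT from the derived category of a finite modular tensor category, and conjectured that the same can be done for every modular $\infty$-category, once that term is given a suitable meaning. We propose a definition and prove a skein theoretic form of the conjecture for it, together with a converse.

Call a ribbon $\infty$-category modular if it is smooth and the Hopf pairing on its coend is non-degenerate. Over any $E_\infty$-ring, these two conditions are necessary and sufficient for the existence of an anomalous non-compact TQFT whose state spaces are the skein complexes of handlebodies. No abelian category, $t$-structure or modified trace is needed. Besides derived categories, the examples include stable categories of modular tensor categories and modules over symplectic framed $E_3$-algebras.
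\end{abstract}

\section{Introduction}

Let $\mfk{A}$ be a finite modular tensor category with coend $C$. The main theorem of Negron \cite[Sections 15, 17]{Neg} attaches to $\msc{D}^b(\mfk{A})$ a non-compact $3$-dimensional TQFT whose genus $g$ state space is $\opn{RHom}_{\mfk{A}}(C^{\ot g},\one)$. With markings this is a functor of $\infty$-categories, and without markings it is a functor of homotopy categories. It is obtained by deriving an abelian theory, so the construction says nothing about $\infty$-categories which are not derived categories. Negron conjectures that such a theory exists for all ``modular $\infty$-categories'', and leaves the definition of this class as part of the problem \cite[Conjecture 18.1]{Neg}.

Here we remove the abelian category from the theorem, and determine exactly which ribbon $\infty$-categories can take its place.

\subsection{Non-semisimple TQFTs and skein theory}

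Non-degeneracy of the Hopf pairing on $C$ is Lyubashenko's definition of modularity \cite{Lyu}. It leads to theories on connected surfaces \cite{KL} and, with the help of modified traces, to the TQFTs of De Renzi, Gainutdinov, Geer, Patureau-Mirand and Runkel \cite{DGGPR}. These were extended to cochains in \cite{CN} and derived in \cite{Neg}.

A second approach is due to Walker \cite{Wal}. One shows that the skein categories of closed surfaces are invertible, and recovers the $3$-dimensional theory from the empty skein. For non-semisimple $1$-categories see \cite{BJSS,BH,Hai}, and for invertibility over a Tannakian center see \cite{Kin}. Derived skein modules go back to the blob complex of Morrison and Walker \cite{MW}; see also \cite{Bai}.

We follow the second approach, and our skein complexes are a variant of the blob complex. The difficulty is that we cannot assume invertibility. Negron expects it to fail already for derived categories \cite[Section 18.3]{Neg}. We show instead that skein theory has a canonical quotient on which all non-compact bordisms between nonempty surfaces act invertibly. This quotient is only lax monoidal. However it loses no information about \emph{connected} bordisms, and that is enough to build a TQFT.

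\subsection{TQFTs from modular $\infty$-categories}

Fix an $E_\infty$-ring $R$. By a ribbon $\infty$-category $\A$ we mean a rigid $R$-linear category which comes with a coherent way of evaluating ribbon graphs in balls (Definition \ref{def:ribbon}). Let $m:\A\ot\A\to\A$ be the product, $m^R$ its right adjoint, and $C=mm^R(\one)$. We call $\A$ \emph{modular} if $m^R(\one)$ is compact and the Hopf pairing $C\ot C\to\one$ is non-degenerate.

Let $\aBord$ be the $\infty$-category of closed surfaces and anomalous bordisms in which each component has outgoing boundary. It retains the homotopy types of diffeomorphism groups, and depends on neither $\A$ nor $R$. In its marked version $\SkBord_{\A}$, surfaces may carry rigid objects of $\A$ and bordisms carry skeins.

\begin{theoremA}[\ref{prop:states}, \ref{thm:exist}, \ref{thm:converse}]
Let $\A$ be a modular $\infty$-category over $R$. There is a symmetric monoidal functor of $\infty$-categories
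\[
L_{\A}:\SkBord_{\A}\to\Mod_R
\]
whose value on a connected genus $g$ surface with markings $x_1,\dots,x_n$ is
\[
L_{\A}(\Sigma_x)\simeq\uMaps_{\A}(C^{\ot g},x_1\ot\cdots\ot x_n),
\]
naturally in the $x_i$. Restriction to empty skeins gives an unmarked theory $\mathbb{L}_{\A}:\aBord\to\Mod_R$. Conversely, a ribbon $\infty$-category which admits a theory of this type, in the sense of Definition \ref{def:lrt}, is modular.
\end{theoremA}

\subsection{Examples}

For derived categories we recover the existence of Negron's unmarked theory, with the same anomaly and without homotopy truncation. We also obtain theories for all of their monoidal localizations.

\begin{corollaryA}[\ref{prop:derived}, \ref{prop:usual}]
Let $\mfk{A}$ be a finite modular tensor category. Every quotient of $\msc{D}^b(\mfk{A})$ by a thick tensor ideal is modular, and defines a TQFT on non-compact bordisms with Lagrangians and signature defects. For the stable category of $\mfk{A}$ the state spaces compute the Tate cohomology $\widehat{\opn{Ext}}{}^{\ast}_{\mfk{A}}(C^{\ot g},\one)$.
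\end{corollaryA}

A second class of examples is of Rozansky--Witten type, cf.\ \cite{RW}. In characteristic $0$, consider a framed $E_3$-algebra whose homotopy ring is even and smooth. Its modules form a modular $\infty$-category exactly when the Poisson bracket is symplectic (Proposition \ref{prop:e3}).

\subsection{Limits of the result}

Our statement differs from \cite[Conjecture 18.1]{Neg} in two ways. We decorate bordis with skeins, as suggested in \cite[Section 2]{Neg}, rather than with tubes, and we use only rigid labels. We also record the anomaly separately on each component of a bordism, since in general it is not a scalar. (Consider the direct product of two modular fusion categories with different central charges.)

We do not compare our ribbon $\infty$-categories with other proposed definitions, although after Section \ref{sect:ribbon} the proofs of the main theorem use only the properties listed in Theorem \ref{thm:skein}. In particular we do not construct ribbon structures on sheaves over projective symplectic varieties. For derived categories we do not compare our bordism operators with those of \cite{Neg}.

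\subsection{Outline}

Section \ref{sect:bord} treats bordisms and Section \ref{sect:ribbon} constructs the skein theory of a ribbon $\infty$-category. In Section \ref{sect:modular} we translate modularity into statements about handles. The main theorem is proved in Section \ref{sect:lrt}, and the examples are in Section \ref{sect:examples}.

\section{Bordisms and the anomaly}
\label{sect:bord}

We fix notation and prove two lemmas on bordisms. The first concerns cutting along walls, and the second reduces certain lifting problems to connected bordisms.

\subsection{Categorical conventions}

We write $\PrR$ for the symmetric monoidal $\infty$-category of presentable $R$-linear categories, and $\uMaps$ for $R$-modules of maps. A lax symmetric monoidal functor $Z:\msc{B}\to\msc{C}\!at_\infty$ has a symmetric monoidal unstraightening $\int Z\to\msc{B}$ \cite{Ram}. Its objects are pairs $(b,E)$ with $E\in Z(b)$, and its morphisms are pairs $(f,\,Z(f)E\to E')$. We write $\boxtimes$ for external products and $Z^{op}$ for the fiberwise opposite.

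Suppose $Z$ takes values in $\PrR$. Let $\msc{N}(b)\subseteq Z(b)$ be presentable localizing subcategories which are preserved by the functors $Z(f)$ and by external products with arbitrary objects. Then the quotients form a lax symmetric monoidal functor, and $Z\to Z/\msc{N}$ is a monoidal transformation \cite[Proposition 2.2.1.9]{HA}.

\subsection{Bordisms with free boundary}

Manifolds are compact and oriented, connected manifolds are nonempty, and corners are smoothed without comment. Let $\Bord^\partial$ be the symmetric monoidal $\infty$-category whose objects are surfaces, possibly with boundary. A morphism $M:\Sigma\to\Sigma'$ is a $3$-manifold with disjoint copies of $\bar\Sigma$ and $\Sigma'$ in its boundary. The rest of $\partial M$ is called free. Mapping spaces are unions of classifying spaces of diffeomorphism groups relative to $\Sigma\sqcup\Sigma'$.

We call $M$ \emph{non-compact} if each of its components meets $\Sigma'$. Such morphisms form a subcategory $\Bord^{\partial,nc}$. Inside it, closed surfaces and bordisms without free boundary form $\Bord^{nc}$.

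An \emph{embedding} $M\to M'$ of parallel bordisms is required to fix $\Sigma\sqcup\Sigma'$. Surfaces, bordisms, and isotopy classes of embeddings form a symmetric monoidal $2$-category. For a subsurface $S\subseteq\Sigma$, the cylinder $\Sigma\times[0,1]$ defines bordisms
\[
i_S:S\to\Sigma\quad\text{and}\quad r_S:\Sigma\to S.
\]
Both are non-compact if $S$ meets every component of $\Sigma$.

\begin{lemma}\label{lem:wall}
\begin{enumerate}
\item In this $2$-category, $i_S$ is left adjoint to $r_S$.
\item Let $\Gamma$ be a closed $1$-manifold and let $\Gamma\times[0,1]\subseteq M$ be a wall running from $\Sigma$ to $\Sigma'$. Let $M_0:S\to S'$ be the complement of an open tubular neighborhood of the wall. There is an isomorphism $i_{S'}M_0\cong Mi_S$ whose mate $M_0r_S\to r_{S'}M$ is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The unit is the inclusion of $S\times[0,2]$ in $\Sigma\times[0,2]$. The counit includes two copies of $\Sigma\times[0,1]$, glued along $S$, in two copies glued along $\Sigma$. Both triangle composites only change the lengths of collars, and so are isotopic to identities.

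(2) After lengthening collars, each composite involved is $M$ slit along $\Gamma\times J$, for a union of intervals $J\subseteq[0,1]$. Each of the $2$-morphisms is the inclusion which fills in part of the slit. The first one shortens $J=[0,b]$ to $[0,a]$, and its mate shortens $J=[a,1]$ to $[b,1]$, where $0<a<b<1$. Such inclusions are isotopic to diffeomorphisms.
\end{proof}

\subsection{Anomalous bordisms}

The classifying space $|\Bord^{nc}|$ is $\Omega^\infty\Sigma MTSO(3)$ \cite[Main Theorem and Theorem 6.1]{GMTW}. It is simply connected and has $\pi_2\cong\mathbb{Z}$; see e.g.\ \cite{SP}. Let $\Bord^{tot}$ be the fiber of
\[
p:\Bord^{nc}\to|\Bord^{nc}|
\]
over $\emptyset$. This is the universal way to trivialize a scalar anomaly. We need its componentwise version, which is conveniently defined with the $\infty$-properads of Barkan and Steinebrunner.

We use the following results of \cite{BS}. The $\infty$-properads form a presentable, non-full subcategory of symmetric monoidal $\infty$-categories, and the inclusion has a right adjoint $U$. This subcategory is generated under colimits by the free category on one object and the \emph{corollas}. A corolla is freely generated by objects $a_i,b_j$ and one morphism $\bigotimes a_i\to\bigotimes b_j$. Finally $\Bord^{nc}$ is an $\infty$-properad, and properad maps to it from these generators pick out connected surfaces and connected bordisms.

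\begin{definition}
The anomalous bordism category is the pullback of $\infty$-properads
\[
\aBord=\Bord^{nc}\times_{U(\Bord^{nc})}U(\Bord^{tot}).
\]
\end{definition}

So each component of a surface carries a path from $\emptyset$ in $|\Bord^{nc}|$. Each component $M$ of a bordism carries a homotopy from the sum of the incoming paths, followed by $M$, to the sum of the outgoing paths. Such homotopies always exist, and their classes form a $\mathbb{Z}$-torsor. By adjunction there is a symmetric monoidal functor $\aBord\to\Bord^{tot}$ over $\Bord^{nc}$.

For a lax symmetric monoidal functor $Z$ on $\Bord^{nc}$, a \emph{section} of $Z$ will mean a symmetric monoidal functor $\aBord\to\int Z$ over $\Bord^{nc}$.

\begin{lemma}\label{lem:lift}
Let $Z\to Z'$ be a monoidal transformation of lax symmetric monoidal functors $\Bord^{nc}\to\msc{C}\!at_\infty$. Suppose that
\begin{enumerate}
\item[(a)] it is an equivalence at each connected surface, and
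\item[(b)] it induces an equivalence on $\Maps(Z(M)E,E')$ for each connected bordism $M$ and all $E$, $E'$.
\end{enumerate}
Then every section of $Z'$ lifts to a section of $Z$.
\end{lemma}

\begin{proof}
Consider those $\infty$-properads $\msc{Q}$ over $\Bord^{nc}$ for which the spaces of symmetric monoidal lifts of $\msc{Q}\to\Bord^{nc}$ to $\int Z$ and to $\int Z'$ agree. This class is closed under colimits, since these are computed in symmetric monoidal categories. It contains the free category on an object by (a), and the corollas by (a) and (b). Hence it contains $\aBord$.
\end{proof}

\section{Ribbon $\infty$-categories and their skeins}
\label{sect:ribbon}

We take the graphical calculus as the definition of a ribbon $\infty$-category, in the spirit of \cite{MW}. We then extend this calculus from balls to all bordisms.

\subsection{Ball algebras}

Fix a set of labels. A \emph{marking} of a surface is a finite set of signed, framed, labeled interior points. \emph{Tangles} are oriented, framed and labeled, and may have closed components.

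For a surface $\Sigma$ we define a topological category $\M_\Sigma$. An object is a $3$-manifold $N$ with $\Sigma\subseteq\partial N$ and a marking of $\partial N\setminus\Sigma$. A morphism is an embedding $N\to N'$ which fixes $\Sigma$, along with a tangle in the complement whose ends are the two markings. We fix germs of strands at marked points so that tangles glue smoothly, and we allow strands of length zero so that there are identities. Gluing $N\mapsto M\cup_\Sigma N$ and disjoint union make $\M$ a lax symmetric monoidal functor on $\Bord^\partial$. Embeddings of bordisms give natural transformations.

Let $\Ball\subseteq\M_\emptyset$ be the full subcategory of disjoint unions of marked balls.

\begin{definition}
A ball algebra over $R$ is a symmetric monoidal functor of $\infty$-categories $A:\Ball\to\Mod_R$.
\end{definition}

\begin{example}\label{ex:ball}
With no labels, a ball algebra is a framed $E_3$-algebra. A small linear ribbon category over a field gives a ball algebra whose labels are its objects. Here a ball with markings $x_1,\dots,x_n$ is sent to $\opn{Hom}(\one,x_1^{\pm}\ot\cdots\ot x_n^{\pm})$. A morphism of $\Ball$, with a vector for each inner ball, is a ribbon graph with coupons, and it acts by Reshetikhin--Turaev evaluation \cite{Tur}.
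\end{example}

For a marking $x$ of $\Sigma$, let $[x]\in\M_\Sigma$ be the cylinder on $\Sigma$ with $x$ on its far end. Collars form a contractible space. Hence $\Maps([x]\sqcup B,N)$ is the space of \emph{configurations} consisting of an embedding of $B$ in the interior of $N$ and a tangle in its complement, whose ends are $x\subseteq\Sigma$ and the markings of $B$ and $N$. The \emph{skein complex} is
\[
F(N;x)=\varinjlim_{[x]\sqcup B\to N}A(B).
\]

\subsection{Cutting and gluing}

The next lemma uses the method of regular levels from \cite{GMTW}.

\begin{lemma}\label{lem:cut}
Fix $M:\Sigma\to\Sigma'$, a marking $x$ of $\Sigma'$, and $B\in\Ball$. The functor $\Phi(N)=\Maps([x]\sqcup B,M\cup_\Sigma N)$ on $\M_\Sigma$ is a colimit of functors corepresented by objects of the form $[z]\sqcup B'$.
\end{lemma}

\begin{proof}
Regard $\Phi(N)$ as a space of configurations, and fix a collar $\Sigma\times[0,1]\subseteq M$. For $0<t<1$ let $\Phi_t\subseteq\Phi$ be the open subfunctor on which $\Sigma\times\{t\}$ misses the balls and is transverse to the tangle.

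Shrink the balls radially, while prolonging the tangle along radii. This homotopy preserves each $\Phi_t$. On a compact family of configurations it eventually makes the balls so small that, in each configuration, they miss a set of levels of positive measure. By Sard's theorem one of these levels is transverse to the tangle. So $\bigcup_t\Phi_t\to\Phi$ is a weak equivalence. By descent for open covers, $\Phi$ is the colimit of the intersections $\Phi_J=\bigcap_{t\in J}\Phi_t$ over nonempty finite sets $J$.

Cut a configuration in $\Phi_J(N)$ along the level of $J$ closest to $N$. Record the collection $B'$ of balls on the side of $N$, and the part of the configuration on the other side, including its ends $z$ on the cut. This gives a map from $\Phi_J(N)$ to a space $X_J$ which is independent of $N$. By isotopy extension it is a fibration, and its fibers are naturally equivalent to $\Maps([z]\sqcup B',N)$. Thus $\Phi_J$ is a colimit, indexed by $X_J$, of functors of the required form.
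\end{proof}

\begin{proposition}\label{prop:ZA}
A ball algebra $A$ determines a symmetric monoidal functor $Z^A:\Bord^\partial\to\PrR$ and a monoidal transformation $\M\to Z^A$. The objects $[x]$ are compact generators of $Z^A(\Sigma)$, and $\uMaps([x],N)\simeq F(N;x)$. Embeddings of bordisms induce natural transformations, which extend $Z^A$ to a symmetric monoidal $2$-functor to the homotopy $2$-category of $\PrR$.
\end{proposition}

\begin{proof}
Let $\msc{P}$ denote presheaves of spaces. Extend $A$ to a cocontinuous symmetric monoidal functor on $\msc{P}(\Ball)$, and define a lax symmetric monoidal functor by
\[
Y(\Sigma)=\msc{P}(\M_\Sigma)\ot_{\msc{P}(\Ball)}\Mod_R.
\]
Let $j_x^\ast:\msc{P}(\M_\Sigma)\to\msc{P}(\Ball)$ be restriction along $j_x:B\mapsto[x]\sqcup B$.

A configuration in a disjoint union is a partition of the balls together with a configuration in each part. It follows that Day convolution on $\msc{P}(\Ball)$ is given by $(E_1\ot E_2)(B)=\coprod_{B=B_1\sqcup B_2}E_1(B_1)\times E_2(B_2)$, and that the natural maps
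\begin{equation}\label{eq:kunneth}
j_x^\ast E\ot E_0\to j_x^\ast(E\boxtimes E_0),\qquad
j_x^\ast E\ot j_{x'}^\ast E'\to j_{x\sqcup x'}^\ast(E\boxtimes E')
\end{equation}
are equivalences, where $E_0\in\msc{P}(\Ball)$. Indeed all terms preserve colimits, so one may check on representables. By the first equivalence, $j_{x!}\dashv j_x^\ast$ is an adjunction of $\msc{P}(\Ball)$-modules, and therefore survives base change. Hence $[x]$ is compact in $Y(\Sigma)$ and $\uMaps([x],N)=A(j_x^\ast N)=F(N;x)$.

Let $Y_0(\Sigma)$ be the right orthogonal of the objects $[x]$. Each $E$ in $Y(\Sigma)$ sits in a cofiber sequence $E'\to E\to E''$, with $E'$ in the localizing subcategory generated by the $[x]$ and $E''$ in $Y_0(\Sigma)$. This sequence is cocontinuous in $E$. So $Y_0(\Sigma)$ is generated by the objects $N''$ with $N\in\M_\Sigma$. By \eqref{eq:kunneth} it is stable under external products.

We claim that $Y_0$ is also stable under bordisms. Restrict the presheaf $N$ to the full subcategory of objects $[z]\sqcup B$, and let $cN$ be the left Kan extension of this restriction. The map $cN\to N$ is inverted by every $j_z^\ast$, so its image in $Y(\Sigma)$ is $N'\to N$. By Lemma \ref{lem:cut} it is also inverted by $j_x^\ast\circ(M\cup_\Sigma-)_!$, for every $x$. Hence $Y(M)N''$ lies in $Y_0(\Sigma')$.

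Put $Z^A=Y/Y_0$. Then $Z^A(\Sigma)$ is identified with the subcategory generated by the $[x]$. By \eqref{eq:kunneth} the functors $Z^A(\Sigma)\ot Z^A(\Sigma')\to Z^A(\Sigma\sqcup\Sigma')$ are fully faithful on compact generators, and they reach all generators. So they are equivalences, as is $\Mod_R\to Z^A(\emptyset)$. The transformations of $\M$ given by embeddings are $\Ball$-linear. They therefore pass to $Y$ and to $Z^A$, along with their isotopies and their compatibilities with gluing and disjoint union.
\end{proof}

\subsection{Ribbon $\infty$-categories}

Let $D$ be the $2$-disk. The bordisms $i_S$ for disk embeddings make $Z^A(D)$ a framed $E_2$-algebra in $\PrR$. We allow quotients in the following definition, so that derived categories can be presented by their abelian hearts.

\begin{definition}\label{def:ribbon}
A ribbon $\infty$-category consists of a ball algebra $A$ and a thick tensor ideal $I$ of compact objects in $Z^A(D)$. We denote it by its underlying category $\A=Z^A(D)/\opn{Ind}(I)$.
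\end{definition}

\begin{theorem}\label{thm:skein}
A ribbon $\infty$-category determines a symmetric monoidal functor $Z:\Bord^{\partial,nc}\to\PrR$ with $Z(D)=\A$, which has the following properties.
\begin{enumerate}
\item[(Z1)] It extends over embeddings to a symmetric monoidal $2$-functor to the homotopy $2$-category of $\PrR$.
\item[(Z2)] If $S\subseteq\Sigma$ meets every component, the image of $\iota_S=Z(i_S)$ generates $Z(\Sigma)$.
\item[(Z3)] The category $\A$ is compactly generated, its unit is compact, and its compact objects are dualizable.
\item[(Z4)] The objects $\iota_\emptyset(R)\in Z(\Sigma)$ are compact, and assemble into a symmetric monoidal functor $\Bord^{nc}\to\int Z^{op}$ over $\Bord^{nc}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $I(\Sigma)\subseteq Z^A(\Sigma)$ be generated by the compact objects $\iota(c\boxtimes[y])$, where $c\in I$ is placed in a disk and $y$ is a marking of the complement. Let $M:\Sigma\to\Sigma'$ be non-compact, and choose a tube in $M$ from this disk to $\Sigma'$. Lemma \ref{lem:wall}(2), applied to the wall of the tube, gives
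\[
Z^A(M)\,\iota(c\boxtimes[y])\cong\iota(c\boxtimes E)\in I(\Sigma')
\]
for some $E$. Moreover $I(\Sigma\sqcup\Sigma')$ is generated by the external products having a factor in $I(\Sigma)$ or $I(\Sigma')$, and $I(D)=\opn{Ind}(I)$. So $Z=Z^A/I$ is symmetric monoidal with $Z(D)=\A$.

Property (Z1) is inherited from $Z^A$. For (Z2), any marking can be moved into $S$ by an isotopy. For (Z3), the unit is $[\emptyset]$, and cups and caps provide duals for the generators $[x]$. For (Z4), let $\M^0\subseteq\M$ consist of unmarked manifolds and empty tangles. The collar $[\emptyset]$ is initial in $\M^0_\Sigma$. So the collars span a symmetric monoidal subcategory of $\int(\M^0)^{op}$ which projects by an equivalence to the base. Now apply $\M^0\to Z$.
\end{proof}

For $W:\emptyset\to\Sigma$ we regard $Z(W)$ as an object of $Z(\Sigma)$. If $S$ meets every component, then Lemma \ref{lem:wall} and (Z2) show that the right adjoint $\iota_S^R=Z(r_S)$ is cocontinuous and conservative.

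\subsection{Bordisms with skeins}

\begin{definition}
The category $\SkBord_{\A}$ is the pullback to $\aBord$ of the full subcategory of $\int Z^{op}$ spanned by the pairs $(\Sigma,E)$ with $E$ compact.
\end{definition}

A morphism $(\Sigma,E)\to(\Sigma',E')$ is an anomalous bordism $M$ with a \emph{skein} $E'\to Z(M)E$. Given disks $P\subseteq\Sigma$ labeled by compact objects $x_1,\dots,x_n$ of $\A$, we put
\[
\Sigma_x=\big(\Sigma,\ \iota_P(x_1^\vee\boxtimes\cdots\boxtimes x_n^\vee)\big).
\]
The bordisms with tubes from \cite{Neg} give particular morphisms between these objects. Indeed the tubes and a collar of $\Sigma'$ form an embedded sub-bordism of $Mi_P$, to which (Z1) applies. Property (Z4) provides the \emph{empty skein} functor $\aBord\to\SkBord_{\A}$.

\section{Modularity and handle attachment}
\label{sect:modular}

We show that, for a modular $\infty$-category, $2$-handles act by fully faithful functors. We then describe the effect of joining the components of a surface.

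\subsection{The coend and its Hopf pairing}

The product $m$ is $\iota_S$ for a pair of disks $S\subseteq D$, so $m^R=Z(r_S)$. Hence
\[
K:=m^R(\one)=Z(\kappa),
\]
where $\kappa:\emptyset\to D\sqcup D$ is a ball, pictured as a tube joining the two disks. The coend $C=m(K)$ is the value of $Z$ on a solid torus with one outgoing disk. Likewise $C^{\ot g}$ is its value on a handlebody of genus $g$.

As in \cite{Hab}, embeddings of handlebodies make $C$ a Hopf algebra in the homotopy category of $\A$. The coproduct $\Delta$ runs one handle over two. The \emph{Hopf pairing} $\omega:C\ot C\to\one$ embeds two handles in the ball so that they clasp once.

\begin{definition}
A ribbon $\infty$-category is smooth if $K$ is compact. It is modular if it is smooth and $\omega$ induces an equivalence $C\to C^\vee$.
\end{definition}

Since $\A$ is an $E_2$-algebra, $m$ is a monoidal functor. By (Z3) it satisfies the projection formula $m^Rm(X)\cong K\ot X$. For the rest of this section $\A$ is modular.

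\subsection{Two-handles}

Let $\Ann$ be the annulus and let $h:\Ann\to D\sqcup D$ be the $2$-handle $D\times[0,1]$. The functor $Z(h)$ is the analog of the cofactorization functor of \cite{BJSS}.

\begin{lemma}\label{lem:local}
The functor $Z(h)$ is fully faithful and has a cocontinuous right adjoint.
\end{lemma}

\begin{proof}
Let $\iota:\A\to Z(\Ann)$ come from a disk. Diffeomorphisms of bordisms give
\[
Z(h)\iota\cong m^R,\qquad mm^R\cong C\ot-,\qquad \iota^R\iota\cong C\ot-.
\]
For compact $x$ the objects $\iota x$ are compact generators. Their images $m^R(x)\cong K\ot(\one\boxtimes x)$ are compact by smoothness. This gives the claim about the right adjoint, and reduces full faithfulness to the maps
\begin{equation}\label{eq:ff}
\uMaps(x,C\ot y)\simeq\uMaps(\iota x,\iota y)\to\uMaps(m^Rx,m^Ry)\simeq\uMaps(C\ot x,y).
\end{equation}
This composite sends $f$ to $\gamma_y\circ(id_C\ot f)$, where $\gamma$ is the composite of counits
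\[
\gamma:\ mm^R\iota^R\iota\cong mZ(h)\iota\iota^R\iota\to mZ(h)\iota\cong mm^R\to id.
\]

Place the disk next to a boundary circle of $\Ann$. All the bordisms and embeddings above then commute with boundary connected sum at that place. So the identifications can be chosen with $\gamma_y=\gamma_{\one}\ot id_y$.

The map $\gamma_{\one}$ comes from an embedding of a genus $2$ handlebody in the ball. One handle runs along $\{0\}\times[0,1]\subseteq h$ and is closed up to an unknot. The other is a collar of $\partial D\times[0,1]$, and so is a meridian of the first. Thus $\gamma_{\one}$ is $\omega$, up to automorphisms of the two factors. As $\omega$ is the evaluation map of a duality, \eqref{eq:ff} is an equivalence.
\end{proof}

\begin{proposition}\label{prop:handles}
Let $M:\Sigma\to\Sigma'$ be a connected morphism of $\Bord^{nc}$ with $\Sigma$ connected. Then $Z(M)$ is fully faithful. If $\Sigma'$ is also connected, then $Z(M)$ is an equivalence.
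\end{proposition}

\begin{proof}
First let $H$ attach one $2$-handle to any closed surface. Cutting along two walls leaves $H_0=h\sqcup id:S\to S'$. The adjunction of Lemma \ref{lem:local} has invertible unit and is preserved by tensor products, so $Z(H_0)$ is fully faithful. By Lemma \ref{lem:wall}(2), the map which $Z(H)$ induces on $\uMaps(\iota_SX,E)$ is the composite of equivalences
\begin{align*}
\uMaps(X,\iota_S^RE)&\simeq\uMaps(Z(H_0)X,\,Z(H_0)\iota_S^RE)\\
&\simeq\uMaps(Z(H_0)X,\,\iota_{S'}^RZ(H)E)\\
&\simeq\uMaps(Z(H)\iota_SX,\,Z(H)E).
\end{align*}
By (Z2), the functor $Z(H)$ is fully faithful.

Suppose the surface is connected and the attaching curve is non-separating. Then $H$ cancels a $1$-handle attachment $H'$, so that $Z(H)Z(H')\cong id$. Hence $Z(H)$ and $Z(H')$ are equivalences. Every $1$-handle attached to a connected surface arises as such an $H'$.

Finally, $M$ is built from $\Sigma$ by attaching $1$-handles and then $2$-handles. If $\Sigma'$ is connected, none of the $2$-handles separates.
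\end{proof}

\subsection{Joining components}

\begin{proposition}\label{prop:diag}
Let $u:\Sigma\to\Sigma'$ be a connected morphism of $\Bord^{nc}$, with $\Sigma$ nonempty and $\Sigma'$ connected.
\begin{enumerate}
\item The functor $Z(u)$ has a fully faithful left adjoint.
\item Its kernel $\msc{N}(\Sigma)$ does not depend on $u$, and it induces an equivalence $Z(\Sigma)/\msc{N}(\Sigma)\simeq Z(\Sigma')$.
\item For any connected $M$ in $\Bord^{nc}$ with target $\Sigma$, the image of $Z(M)$ lies in the image of the left adjoint. In particular it is left orthogonal to $\msc{N}(\Sigma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition \ref{prop:handles} we may assume that $\Sigma$ has $n+1\geq2$ components. Let $u_0:\Sigma\to\Sigma^\#$ join them by $n$ one-handles, and let $d:\Sigma^\#\to\Sigma$ be its reverse. Put $\mu=Z(u_0)$ and $\delta=Z(d)$. By Proposition \ref{prop:handles}, the functor $\delta$ is fully faithful and $\mu\delta$ is an equivalence. We claim that
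\begin{equation}\label{eq:perp}
\ker\mu=(\opn{im}\delta)^\perp.
\end{equation}

Let $P\subseteq\Sigma$ be the $2n$ feet of the handles, and let $Q\subseteq\Sigma^\#$ consist of one disk on each handle. Put $\mathbf{m}=m^{\ot n}:Z(P)\to Z(Q)$. Diffeomorphisms of bordisms give
\[
\delta\,\iota_Q\cong\iota_P\,\mathbf{m}^R\quad\text{and}\quad\iota_Q^R\,\mu\cong\mathbf{m}\,\iota_P^R.
\]
Take $E\in Z(\Sigma)$ and $X=\iota_P^RE$. By (Z2), we have $\mu E=0$ exactly when $\mathbf{m}X=0$. Also $E\in(\opn{im}\delta)^\perp$ exactly when $X\in(\opn{im}\mathbf{m}^R)^\perp$.

Now $\mathbf{m}$ is essentially surjective, and $\mathbf{m}^R\mathbf{m}\cong\mathbf{K}\ot-$ for the dualizable object $\mathbf{K}=K^{\boxtimes n}$. So the first condition reads $\mathbf{K}\ot X=0$, and the second reads $\mathbf{K}^\vee\ot X=0$. These are equivalent, because $\mathbf{K}$ is a retract of $\mathbf{K}\ot\mathbf{K}^\vee\ot\mathbf{K}$, similarly for $\mathbf{K}^\vee$, and the category is braided. This proves \eqref{eq:perp}.

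By \eqref{eq:perp}, $\mu$ kills the cone of the counit $\delta\delta^R\to id$. Thus $\mu\cong(\mu\delta)\delta^R$, which has the fully faithful left adjoint $\delta(\mu\delta)^{-1}$. Its right adjoint is then fully faithful as well, so $\mu$ is the quotient by its kernel.

For a general $u$, choose $n$ disjoint arcs in $u$ which join the feet. This gives a factorization $u=u_1u_0$ with $u_1$ connected, and $Z(u_1)$ is an equivalence. Claims (1) and (2) follow. In the same way $M$ factors through $d$, which gives (3).
\end{proof}

If $\A$ consists of sheaves on a space, one should think of $\msc{N}(\Sigma)$ as the objects which vanish near the small diagonal in a power of that space.

\section{LRT theories for modular $\infty$-categories}
\label{sect:lrt}

We say what it means for a ribbon $\infty$-category to support a theory of Lyubashenko--Reshetikhin--Turaev (LRT) type. We then prove that this happens if and only if it is modular.

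\subsection{LRT theories and their state spaces}

A section $V$ of $Z$ consists of objects $V_\Sigma\in Z(\Sigma)$ and maps
\[
t_M:Z(M)V_\Sigma\to V_{\Sigma'}
\]
for anomalous surfaces and bordisms, coherently compatible with gluing and disjoint union. The object $V_\Sigma$ represents the state space as a functor of the marking.

\begin{definition}\label{def:lrt}
An LRT theory for a ribbon $\infty$-category is a section $V$ of $Z$ such that $t_W:Z(W)\to V_\Sigma$ is an equivalence for every anomalous handlebody $W:\emptyset\to\Sigma$.
\end{definition}

\begin{proposition}\label{prop:states}
An LRT theory determines a symmetric monoidal functor
\[
L_{\A}:\SkBord_{\A}\to\Mod_R,\qquad L_{\A}(\Sigma,E)=\uMaps(E,V_\Sigma),
\]
and hence an unmarked theory $\mathbb{L}_{\A}:\aBord\to\Mod_R$. If $\A$ is modular and $\Sigma$ is connected of genus $g$, there is a natural equivalence $L_{\A}(\Sigma_x)\simeq\uMaps_{\A}(C^{\ot g},x_1\ot\cdots\ot x_n)$.
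\end{proposition}

\begin{proof}
Fiberwise maps form a lax symmetric monoidal functor on $\int(Z^{op}\times Z)$, and we insert $V$ in the second variable. Explicitly, a skein $s:E'\to Z(M)E$ acts by $f\mapsto t_M\circ Z(M)f\circ s$. The result is symmetric monoidal, since $Z$ is and the objects $E$ are compact. We obtain $\mathbb{L}_{\A}$ by composing with the empty skein functor.

Choose a disk $D\subseteq\Sigma$ which contains the markings, and an anomalous handlebody $W:\emptyset\to\Sigma$. Then $\iota_D^RV_\Sigma\simeq Z(r_DW)=C^{\ot g}$. Hence
\[
L_{\A}(\Sigma_x)\simeq\uMaps_{\A}\big((x_1\ot\cdots\ot x_n)^\vee,C^{\ot g}\big).
\]
Now dualize and use $C^\vee\simeq C$.
\end{proof}

\subsection{Existence}

\begin{theorem}\label{thm:exist}
Every modular $\infty$-category admits an LRT theory. It can be chosen so that the cone of each $t_M$ lies in $\msc{N}(\Sigma')$.
\end{theorem}

\begin{proof}
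Write $\msc{B}=\Bord^{nc}$, and let $\msc{B}_+$ be the full subcategory of nonempty surfaces.

\emph{I. The diagonal quotient.} Put $\msc{N}(\emptyset)=0$. Let $M:\Sigma\to\Sigma'$ be in $\msc{B}_+$, and choose a connected $u:\Sigma'\to S^2$. Since $M$ is non-compact, $uM$ is connected. Apply Proposition \ref{prop:diag}(2) to both $u$ and $uM$. We find that $Z(M)$ sends $\msc{N}(\Sigma)$ into $\msc{N}(\Sigma')$, and induces an equivalence on the quotients. Also $\msc{N}$ is stable under external products, since a connected bordism out of $\Sigma'\sqcup\Sigma''$ can be chosen to factor through $u\sqcup id$. So
\[
Z^\Delta=Z/\msc{N}
\]
is a lax symmetric monoidal functor on $\msc{B}$ which inverts all morphisms of $\msc{B}_+$. The same holds for the functor $G$ which sends $\Sigma$ to the (large) space of objects of $Z^\Delta(\Sigma)$.

\emph{II. Descent to the classifying space.} The inclusion $\msc{B}_+\to\msc{B}$ is cofinal. To see this we need only show that $(\msc{B}_+)_{\emptyset/}$ is weakly contractible, and the natural maps $W\to W\sqcup B^3\leftarrow B^3$ provide a contraction. In particular $|\msc{B}_+|\simeq|\msc{B}|$.

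Let $p_!G$ be the left Kan extension along $p:\msc{B}\to|\msc{B}|$. Its values are colimits over Kan fibrations with base $\msc{B}$, and cofinality is preserved by pullback along these \cite[Proposition 4.1.2.15]{HTT}. So $p_!G$ is also the Kan extension of $G|_{\msc{B}_+}$. This restriction already descends to $|\msc{B}_+|$. Hence the unit
\[
G\to p^\ast p_!G
\]
is an equivalence at every nonempty surface.

\emph{III. A section of the quotient.} The functor $p_!$ is symmetric monoidal for Day convolution. So $p_!G$ is a commutative algebra and $G\to p^\ast p_!G$ is monoidal. The unit of this algebra is a monoidal transformation $\Maps_{|\msc{B}|}(\emptyset,-)\to p_!G$. Pulling back and unstraightening, we get a section
\[
\aBord\to\Bord^{tot}\to{\textstyle\int}p^\ast p_!G.
\]
Connected morphisms of $\msc{B}$ have nonempty targets. So by Step II and Lemma \ref{lem:lift}, this lifts to a section of $G$. That is a section of $Z^\Delta$ whose structure maps are all equivalences.

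\emph{IV. Lifting to $Z$.} The transformation $Z\to Z^\Delta$ satisfies condition (a) of Lemma \ref{lem:lift} by Proposition \ref{prop:handles}. It satisfies condition (b) by Proposition \ref{prop:diag}(3). So our section lifts to a section $V$ of $Z$, and each $t_M$ has cone in $\msc{N}(\Sigma')$. When $\Sigma'$ is connected this category is zero. In particular $t_W$ is an equivalence for every handlebody $W$.
\end{proof}

\subsection{Necessity}

\begin{theorem}\label{thm:converse}
A ribbon $\infty$-category which admits an LRT theory is modular.
\end{theorem}

\begin{proof}
Fix anomalous structures on $S^2$ and $T^2$. We lift bordisms compatibly with the factorizations below, which is possible since the lifts of a connected bordism form a torsor. Let $W,W':\emptyset\to T^2$ be solid tori such that the meridian of each is a longitude of the other. We have an equivalence
\[
\sigma=t_W^{-1}t_{W'}:Z(W')\to Z(W).
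\]
For bordisms with target $D\sqcup D$, write $\ot$ for boundary connected sum at both disks. The functor $Z$ takes this to the product of $\A\ot\A$.

\emph{I. Cutting a sphere.} Let $J:\emptyset\to S^2\sqcup S^2$ be the cylinder, and let $u:S^2\sqcup S^2\to S^2$ be the twice punctured ball. Then $uJ$ is $S^1\times S^2$ minus a ball. Surgery on $S^1\times pt$ turns it into a ball, so we can write $uJ=MW$ with $MW'=B^3$. Since $t_{B^3}$, $t_W$ and $t_{W'}$ are equivalences, so are $t_M$ and $t_{uJ}$. Since $u(B^3\sqcup B^3)$ is a ball, so is $t_u$. Therefore $Z(u)(t_J)$ is an equivalence.

Let $r:S^2\to D\sqcup D$ be restriction to two disks. A twice punctured ball consists of two spherical shells joined by a tube, so $ru\cong(r_D\sqcup r_D)\ot\kappa$. Put $J'=(r_D\sqcup r_D)J$. Restricting $t_J$, and using $V_{S^2}\simeq Z(B^3)$, we obtain a map $\tau:Z(J')\to\one\boxtimes\one$ for which
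\begin{equation}\label{eq:tau}
\tau\ot id_K:Z(J')\ot K\to K
\end{equation}
is an equivalence.

\emph{II. Smoothness.} Let $c:\kappa\ot\kappa\to J'$ embed two parallel radial tubes, and consider
\[
c\ot id:\kappa\ot\kappa\ot\kappa\to J'\ot\kappa\cong ruJ.
\]
The last two tubes form a solid torus with core $S^1\times pt$. Take $W$ to be a thinner copy of it. Then these two tubes form $\rho W$, where $\rho:T^2\to D\sqcup D$ is restriction to two disks, and $c\ot id$ comes from an embedding $e:\kappa\ot\rho\to rM$.

Let $\eta:\one\boxtimes\one\to Z(\rho W')$ be the empty skein, and put $\Lambda=Z(\rho)(\sigma)\circ\eta:\one\boxtimes\one\to K\ot K$. Naturality of $e$ gives
\[
(c\ot id_K)(id_K\ot\Lambda)=Z(rM)(\sigma)\circ e_{Z(W')}\circ(id_K\ot\eta).
\]
The composite $e_{Z(W')}\circ(id_K\ot\eta)$ is induced by the inclusion of the first tube in the ball $MW'$. This tube closes up to a parallel of $S^1\times pt$, which is unknotted after the surgery. So the inclusion is isotopic to a diffeomorphism, and the displayed map is an equivalence. Composing with \eqref{eq:tau}, we find that
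\[
K\xrightarrow{\ id\ot\Lambda\ }K\ot K\ot K\xrightarrow{\ \tau c\ot id\ }K
\]
is an equivalence. By (Z3), $\Lambda$ factors through $K\ot K_0$ for some map $K_0\to K$ with $K_0$ compact. The equivalence then factors through $K_0$, so $K$ is compact.

\emph{III. Non-degeneracy.} Consider $r_D:T^2\to D$. Embed a solid torus in this collar, along the meridian of $W$. This gives a natural transformation $a:C\ot\iota_D^R(-)\to\iota_D^R(-)$. Let $\eta':\one\to\iota_D^RZ(W')$ be the empty skein. Our curve is a longitude of $W'$, so $a_{Z(W')}(id\ot\eta')$ is an equivalence. By naturality so is $a_{Z(W)}(id\ot\lambda)$, where $\lambda=\iota_D^R(\sigma)\eta':\one\to C$.

The map $a_{Z(W)}:C\ot C\to C$ embeds the second handle as the core of $W$ and the first as its meridian. So it is $(\omega\ot id)(id\ot\Delta)$, for a suitable parametrization of the meridian. Thus $(\omega\ot id)(id\ot\Delta\lambda)$ is an equivalence, and the map $C\to C^\vee$ given by $\omega$ is a split monomorphism. An isotopy of the clasp exchanges its two handles, so this map agrees with its own dual up to isomorphisms. It is therefore also a split epimorphism, and hence an equivalence.
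\end{proof}

\section{Examples}
\label{sect:examples}

We check modularity for derived categories and their quotients, and reduce their anomaly to the usual one. We then turn to framed $E_3$-algebras.

\subsection{Derived and stable categories}

Let $\mfk{A}$ be a finite modular tensor category over an algebraically closed field $k$; its objects are taken to be of finite length. For the ball algebra of Example \ref{ex:ball}, the category $Z^A(D)$ consists of dg modules over the additive category $\mfk{A}$. Its compact objects form the homotopy $\infty$-category of bounded complexes. Taking $I$ to be the acyclic complexes gives the ribbon $\infty$-category $\A=\opn{Ind}\msc{D}^b(\mfk{A})$. Larger ideals give its quotients by thick tensor ideals.

\begin{proposition}\label{prop:derived}
The category $\opn{Ind}\msc{D}^b(\mfk{A})$ and all of these quotients are modular.
\end{proposition}

\begin{proof}
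We have $\A\ot\A\simeq\opn{Ind}\msc{D}^b(\mfk{A}\boxtimes\mfk{A})$, by the K\"unneth formula and because simple objects of $\mfk{A}\boxtimes\mfk{A}$ are external products. The product $\mfk{A}\boxtimes\mfk{A}\to\mfk{A}$ is exact and preserves projectives. So its right adjoint is exact and induces $m^R$. Hence $K$ is compact and $C$ is the usual coend.

The structure maps $x^\vee\ot x\to C$ are given by strands running over the handle. Composing with them shows that $\omega$ is Lyubashenko's pairing. This is non-degenerate since the M\"uger center of $\mfk{A}$ is trivial \cite{Shi}.

For a larger ideal, the quotient map $Z\to Z'$ preserves compact objects and commutes with non-compact bordisms and embeddings. So it preserves $K$, $C$ and $\omega$.
\end{proof}

The quotient by perfect complexes is the stable category, whose morphisms compute Tate cohomology. When $\mfk{A}$ is not semisimple its unit has negative self-extensions, so it is not the derived category of a tensor category.

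Let $\Bord^{sig}$ be the pullback to $\Bord^{nc}$ of the usual extension of its homotopy category, by Lagrangians and one integer signature defect \cite{DGGPR,Neg}.

\begin{proposition}\label{prop:usual}
For the categories of Proposition \ref{prop:derived}, an LRT theory exists over $\Bord^{sig}$. Thus the conclusions of Proposition \ref{prop:states} hold with $\Bord^{sig}$ in place of $\aBord$.
\end{proposition}

\begin{proof}
It suffices to treat $\A=\opn{Ind}\msc{D}^b(\mfk{A})$, since LRT theories pass to quotients. We first show that the space of endomorphisms of $Z(B^3)^{\boxtimes n}$ is the discrete set $k$.

Let $T=\iota_D^R\iota_D$ be the monad for a disk in $S^2$. It is given by $S^2\times[0,1]$, which is the union of a ball and a $2$-handle. As an object of $Z(\Ann)$, this handle is the realization of its bar resolution over $\A$, whose terms are $\iota(C^{\ot j})$. Hence $T(x)$ is a colimit of the objects $x\ot C^{\ot j}$. So each $T^j(\one)$ lies in the closure of $\mfk{A}$ under colimits. The bar resolution for $T$ now writes our endomorphism space as the totalization of the spaces $\Maps(T^j(\one)^{\boxtimes n},\one^{\boxtimes n})$. These are discrete, since there are no negative extensions in $\mfk{A}^{\boxtimes n}$. The totalization is thus a subset of $\opn{End}(\one)=k$, and it contains the scalars.

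Take $V$ as in Theorem \ref{thm:exist}, and let $M:\Sigma\to\Sigma'$ have $n$ components. Apply Proposition \ref{prop:diag} to the outgoing boundary of each component, and tensor the resulting adjunctions. This identifies $\Maps(Z(M)V_\Sigma,V_{\Sigma'})$ with the set $k$ above, and $t_M$ with a nonzero element. So the objects isomorphic to some $V_\Sigma$, with nonzero maps, form a symmetric monoidal subcategory $\msc{G}\subseteq\int Z$. It is a $Bk^\times$-torsor over $\Bord^{nc}$.

For an abelian group $\Gamma$, symmetric monoidal $B\Gamma$-torsors are classified by infinite loop maps $|\Bord^{nc}|\to B^2\Gamma$. These correspond to homomorphisms $\pi_2=\mathbb{Z}\to\Gamma$. The $B\mathbb{Z}$-torsor $\Bord^{sig}$ has nonzero class, since the signature extension of the mapping class group does not split in high genus. As $k^\times$ is divisible, the class of $\msc{G}$ factors through it. This gives a symmetric monoidal functor $\Bord^{sig}\to\msc{G}$ over $\Bord^{nc}$, which is the required theory.
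\end{proof}

\subsection{Symplectic framed $E_3$-algebras}

Let $k$ have characteristic $0$, and let $R$ be $k$ or $k[\beta^{\pm1}]$ with $\beta$ of degree $2$. A framed $E_3$-algebra $E$ over $R$ defines a ribbon $\infty$-category with no labels and $I=0$. Its underlying category is $\Mod_E$, and its skein complexes are factorization homology. The ring $S=\pi_\ast E$ carries the Browder bracket, a Poisson bracket of degree $2$.

\begin{proposition}\label{prop:e3}
Suppose $S$ is concentrated in even degrees and smooth over $\pi_\ast R$. Then $\Mod_E$ is modular if and only if the bracket is a non-degenerate form on $\Omega^1_S=\Omega^1_{S/\pi_\ast R}$. In this case $\pi_\ast\mathbb{L}(\Sigma)\cong(\Omega^\ast_S)^{\ot_S\,g}$ for $\Sigma$ connected of genus $g$.
\end{proposition}

\begin{proof}
The module $\pi_\ast K=S$ has a finite resolution by finitely generated projectives over $\pi_\ast(E\ot E)=S\ot S$. So $K$ is compact.

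The ring $\pi_\ast C$ is the Hochschild homology of $E$. It is graded commutative, since it is the homotopy ring of the $E_2$-algebra $\int_{S^1\times\mathbb{R}^2}E$. Moving a ball labeled by $f\in S$ around the core of the solid torus defines a derivation $f\mapsto df\in\pi_\ast C$. The multiplicative Hochschild spectral sequence has second page $\Omega^\ast_S$, by the Hochschild--Kostant--Rosenberg theorem. This page is generated by the permanent cycles $f$ and $df$. Hence $\pi_\ast C\cong\Omega_S^\ast$ as an algebra.

In particular $\pi_\ast C$ is a finitely generated projective $S$-module. So tensor powers and duals of $C$ can be computed on homotopy groups. The classes $df$ are primitive, because $\Delta$ sends the homology class of the core to the sum of the two cores. When two balls move independently around the components of a Hopf link, the Gauss map $T^2\to S^2$ has degree $\pm1$. Therefore
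\[
\omega(df,df')=\pm\{f,f'\}.
\]
A Hopf pairing on a primitively generated exterior algebra is the exterior power of its restriction to the generators. So $\omega$ is non-degenerate exactly when the bracket is. The last claim follows from Proposition \ref{prop:states}.
\end{proof}

\begin{example}
Let $H$ be a finite-dimensional, evenly graded vector space with a symplectic form of homological degree $2$. For a union of balls $B$, equip $C_\ast(B;k)\ot H$ with the intersection pairing and apply linear Batalin--Vilkovisky quantization \cite{GH}. The result is the Weyl $3$-algebra, cf.\ \cite{Mar}. It has $S=\opn{Sym}H$, with bracket given by the form. Its modules therefore form a modular $\infty$-category, whose TQFT has state spaces $\opn{Sym}(H)\ot\opn{Sym}(H[1])^{\ot g}$.
\end{example}

\end{document}
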